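\documentclass[11pt,reqno]{amsart}

\allowdisplaybreaks
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BO}{\mathbb{O}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\p}{\partial}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
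\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Partial Regularity of Stable Stationary Harmonic Maps into Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a closed locally symmetric space. We prove that all stable stationary harmonic maps into $N$ have singular set of Hausdorff codimension at least four if and only if $\pi_2(N)=0$. This was previously known for compact Lie groups and for spheres. The proof rests on a uniform spectral gap: when $\pi_2(N)=0$, the Jacobi operator of every nonconstant harmonic map from the unit two-sphere into $N$ has an eigenvalue below $-3/4$. For the targets $\BH P^2$, $\BO P^2$ and $E_6/F_4$ we improve the codimension to five, which is optimal for $\BH P^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
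By the work of Schoen and Uhlenbeck \cite{SU82}, a minimizing harmonic map into a closed manifold $N$ is smooth outside a set of Hausdorff codimension three, and the codimension goes up when $N$ carries no minimizing cone maps of low dimension. They carried out this improvement for spheres in \cite{SU84}. Xin \cite{Xin89} and Okayasu \cite{Oka94} went on to treat minimizing maps into certain homogeneous and symmetric spaces. The compactness theorems of Hong and Wang \cite{HW99} and of Hsu \cite{Hsu05} later made the same strategy available for maps that are only stable and stationary.

In this larger class, two families of targets are now understood. For round spheres, Li \cite{Li26} completed the work of Lin and Wang \cite{LW06} by showing that the optimal codimension for $S^k$, $k\geq 3$, is $\min\{k+1,7\}$. For Lie groups, Krantz \cite{Kra26a} obtained codimension four for the compact simple groups other than $\Sp(n)$ with $n\geq 8$, $E_8$, $F_4$ and $G_2$. He then removed the exceptions in \cite{Kra26b}, so that codimension four holds for every compact Lie group with a bi-invariant metric.

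As pointed out in \cite{Kra26a}, this cannot extend to all compact symmetric spaces, since many of them admit singularities of codimension three. (For $\BC P^n$, the minimizing cone maps on $\BR^3$ have recently been classified in \cite{GGZ26}.) We determine exactly which symmetric spaces behave like Lie groups. The only obstruction is topological.

\begin{theorem}\label{mainthm}
Let $N$ be a closed connected locally symmetric space. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\pi_2(N)=0$.
\item For every Riemannian manifold $M$, the singular set of every stable stationary harmonic map $u:M\to N$ has Hausdorff codimension at least four.
\item For every Riemannian manifold $M$, the singular set of every minimizing harmonic map $u:M\to N$ has Hausdorff codimension at least four.
\end{enumerate}
\end{theorem}

\begin{remark}
Compact Lie groups have $\pi_2=0$, so Theorem \ref{mainthm} contains the main theorems of \cite{Kra26a} and \cite{Kra26b}. Besides groups and spheres, it covers the quaternionic Grassmannians $\Sp(p+q)/(\Sp(p)\times\Sp(q))$ for all $p,q$, the spaces $\SU(2n)/\Sp(n)$ for all $n$, the Cayley plane $\BO P^2$, and $E_6/F_4$. It also covers their products and quotients.
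\end{remark}

Burstall, Rawnsley and Salamon \cite{BRS87}, \cite{BR90} proved that a compact symmetric space with $\pi_2=0$ contains no nonconstant stable harmonic two-sphere. In other words, the lowest eigenvalue $\lambda_1(\phi)$ of the Jacobi operator of such a sphere $\phi$ is negative. To rule out cone singularities one needs $\lambda_1(\phi)<-1/4$. We prove a stronger bound, which depends neither on the target nor on the energy of the map.

\begin{theorem}\label{gapthm}
Let $N$ be a closed connected locally symmetric space with $\pi_2(N)=0$. Every nonconstant harmonic map $\phi$ from the unit sphere $S^2$ to $N$ satisfies
\[
\lambda_1(\phi)<-\frac34 .
\]
\end{theorem}

The number four in Theorem \ref{mainthm} is optimal whenever the universal cover of $N$ has a compact simple Lie group as a factor. For some other targets we can go further.

\begin{theorem}\label{fivethm}
Let $N$ be a closed connected locally symmetric space. Suppose that each compact irreducible factor of its universal cover is $\BH P^2$, $\BO P^2$, $E_6/F_4$, or a sphere of dimension at least four. Then the singular set of every stable stationary harmonic map into $N$ has Hausdorff codimension at least five. This is optimal if $\BH P^2$ is one of the factors.
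\end{theorem}

\begin{remark}
The sphere factors in Theorem \ref{fivethm} are covered by \cite{LW06}. For minimizing maps into individual low-dimensional targets, our results should also be compared with \cite{Xin89} and \cite{Oka94}. We do not determine the optimal codimension for every symmetric space. The cases that remain open are listed in Section \ref{examplesection}.
\end{remark}

The proof of Theorem \ref{gapthm} reduces to irreducible targets, for which we use three kinds of variations. For Lie groups we use the coroot variation of \cite{Kra26b}, which is built from a holomorphic line bundle of largest degree. A projection built from a similar line bundle works for $\SU(2n)/\Sp(n)$. For spheres, $\BO P^2$ and $E_6/F_4$ we average over gradients of eigenfunctions, as in Howard and Wei \cite{HoW86} and Ohnita \cite{Ohn86}, after subtracting Killing fields as Li \cite{Li26} does for spheres. This also gives Theorem \ref{fivethm}.

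The main difficulty is the family of quaternionic Grassmannians, where both methods break down. The coroot variation lies in the isotropy algebra, so it is not tangent to the target. The averaged bound tends to zero as the dimension grows. Here we use a different argument. We go to a point where the operator norm of $\p\phi$ is largest, take a pair of singular vectors there, and parallel translate their symmetric product along the geodesics through that point. The maximality bounds the curvature of the pulled-back bundle. The holomorphicity of $\p\phi$ then prevents the negative term of the second variation from decaying quickly. With a suitable radial weight, the negative term wins by a margin independent of the rank.

\section{Preliminaries and Notation}
Let $M$ be a Riemannian manifold of dimension $m$, and let $N$ be a closed Riemannian manifold, isometrically embedded in a Euclidean space. We consider maps $u\in W^{1,2}_{\mathrm{loc}}(M,N)$ and the energy $\frac12\int|du|^2$. The singular set $\Sing(u)$ consists of the points that have no neighborhood on which $u$ is smooth. For a section $X$ of $u^*TN$, the index form is
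\begin{align}\label{indexform}
I^u(X)=\int_M|\nabla X|^2-\sum_i\ip{R^N(X,du(e_i))du(e_i)}{X},
\end{align}
where $\nabla$ is the pullback of the Levi-Civita connection and $\{e_i\}$ is an orthonormal frame of $M$.

\begin{definition}
The map $u$ is stationary harmonic if it is critical for the energy under compactly supported variations of both the target and the domain. It is stable if $I^u(X)\geq0$ for all compactly supported bounded $W^{1,2}$ sections $X$ of $u^*TN$. It is minimizing if no compactly supported change of $u$ lowers the energy.
\end{definition}

Minimizing maps are stable and stationary. Throughout, $S^n$ denotes the round sphere of radius one.

\begin{definition}
For a smooth harmonic map $\phi:S^n\to N$, we set
\[
\lambda_1(\phi)=\inf\Big\{I^\phi(X)\Big/\int_{S^n}|X|^2 \;:\; 0\neq X\in W^{1,2}(S^n,\phi^*TN)\Big\}.
\]
\end{definition}

Multiplying the metric of $N$ by a constant does not change $\lambda_1(\phi)$. We may also test with sections of the complexification of $\phi^*TN$, because the Hermitian extension of the index form satisfies $I^\phi(X)=I^\phi(\operatorname{Re}X)+I^\phi(\operatorname{Im}X)$. Hermitian products are linear in the first slot.

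We will need the following consequence of Cartan's classification; see \cite{Hel78} and \cite[Chapter 3]{BR90}. For $G$ simply connected and $K$ connected, it amounts to listing the symmetric pairs with $\pi_2(G/K)=\pi_1(K)=0$.

\begin{theorem}\label{classification}
The compact simply connected irreducible symmetric spaces with $\pi_2=0$ are the compact simply connected simple Lie groups and
\begin{gather*}
\SU(2n)/\Sp(n)\quad(n\geq2),\qquad \Sp(p+q)/(\Sp(p)\times\Sp(q))\quad(p,q\geq1),\\
S^k\quad(k\geq4),\qquad \BO P^2=F_4/\Spin(9),\qquad E_6/F_4.
\end{gather*}
\end{theorem}

\section{Cone Stability and Dimension Reduction}
We call a smooth harmonic map $\phi:S^n\to N$, $n\geq2$, cone stable if the map $x\mapsto\phi(x/|x|)$ on $\BR^{n+1}$ is stable. Testing stability with $\psi(|x|)X(x/|x|)$ and using the sharp Hardy inequality gives the next result; see \cite{SU84} and \cite{Kra26a}.

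\begin{proposition}\label{coneprop}
If $\phi:S^n\to N$ is cone stable, then $\lambda_1(\phi)\geq-(n-1)^2/4$.
\end{proposition}

Hsu \cite{Hsu05} proved strong $W^{1,2}$ compactness for stable stationary harmonic maps into targets without stable harmonic two-spheres. Combined with the dimension reduction of \cite{SU82}, this gives the following theorem. It is used in this way in \cite{Kra26a}, \cite{Kra26b} and \cite{Li26}.

\begin{theorem}[\cite{Hsu05}]\label{reduction}
Suppose that the closed manifold $N$ admits no nonconstant stable harmonic map from $S^2$. Let $\ell\geq2$, and suppose that for $2\leq n\leq\ell$ there is no nonconstant cone stable map $S^n\to N$. Then the singular set of every stable stationary harmonic map into $N$ has Hausdorff codimension at least $\ell+2$.
\end{theorem}

The next lemma lets us work with one irreducible factor at a time.

\begin{lemma}\label{factorlemma}
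Let $N$ be a closed connected locally symmetric space, and let $\phi:S^n\to N$, $n\geq2$, be a nonconstant harmonic map. Then there are a compact irreducible factor $N_i$ of the universal cover of $N$ and a nonconstant harmonic map $\phi_i:S^n\to N_i$ with $\lambda_1(\phi)\leq\lambda_1(\phi_i)$. If $\pi_2(N)=0$, then $\pi_2(N_i)=0$.
\end{lemma}

\begin{proof}
The universal cover is a Riemannian product $N_0\times N_1\times\dots\times N_l$. Here $N_0$ is complete, simply connected and nonpositively curved, and the other factors are compact irreducible symmetric spaces. Thus $\pi_2(N)=\bigoplus_{i\geq1}\pi_2(N_i)$.

Lift $\phi$ to a map $(\phi_0,\dots,\phi_l)$. Every component is harmonic. The squared distance from a point of $N_0$ is strictly convex, so $\phi_0$ is constant by the maximum principle. Hence some $\phi_i$ with $i\geq1$ is nonconstant. A section of $\phi_i^*TN_i$ is also a section of $\phi^*TN$, with the same norm and the same index form.
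\end{proof}

\section{Harmonic Two-Spheres in Symmetric Spaces}
We recall the formalism of \cite{BR90}, mainly to fix signs. Let $N=G/K$ be a compact irreducible symmetric space with Cartan decomposition $\fg=\fk\oplus\fp$. Its metric comes from an invariant inner product on $\fg$. For $Z\in\fg^{\BC}$ put $Z^*=-\overline Z$, so that $Z^*$ acts as the adjoint of $Z$ in every unitary representation of $G$.

Let $\phi:S^2\to N$ be harmonic. Pull back the principal bundle $G\to N$ and its canonical connection. A unitary representation $V$ of $G$ then gives a Hermitian bundle $\CV\to S^2$ with a unitary connection $\nabla$, and $K$-invariant structures on $V$ give parallel structures on $\CV$. The bundle associated to $\fp$ is $\phi^*TN$, and its sections act on $\CV$. We regard $\CV$ as a holomorphic bundle, with $\bar\p$-operator the $(0,1)$-part of $\nabla$.

Given an oriented orthonormal frame $e_1,e_2$ of $S^2$, put
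\[
\varepsilon=\frac{e_1-ie_2}{\sqrt2},\qquad \nabla'=\nabla_\varepsilon,\qquad \nabla''=\nabla_{\bar\varepsilon},\qquad A_j=d\phi(e_j),\qquad A=d\phi(\varepsilon).
\]
A change of frame multiplies $A$ by a unit complex number. Harmonicity says that the $(1,0)$-part $\Phi$ of $d\phi$ is a holomorphic section of $\phi^*TN^{\BC}\otimes\CK$, where $\CK=\mathcal O(-2)$ is the canonical bundle. The curvature of $\CV$ is
\begin{align}\label{curvature}
R(e_1,e_2)=-[A_1,A_2]=-iF,\qquad F=AA^*-A^*A,
\end{align}
and the index form is
\begin{align}\label{symindex}
I^\phi(X)=\int_{S^2}|\nabla X|^2-\sum_{j=1}^2|[A_j,X]|^2=\int_{S^2}|\nabla X|^2-|[A,X]|^2-|[A^*,X]|^2 .
\end{align}
For comparison, the curvature of $T^{1,0}S^2$ is $R(e_1,e_2)=-i$.

When the target is itself a compact simple Lie group with Lie algebra $\fg$, we identify $\phi^*TN$ with $S^2\times\fg$ by left translation. Then $\nabla=d+\frac12\ad(\phi^{-1}d\phi)$. If we take $A_j=\frac12\phi^{-1}d\phi(e_j)$ and $\CV=S^2\times\fg^{\BC}$, all of the statements above remain true, with $A$ acting by $\ad$.

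By Grothendieck's theorem \cite{Gro57}, $\CV$ is a direct sum of holomorphic line bundles.

\begin{lemma}\label{toplemma}
Let $L\subseteq\CV$ be a summand of the largest degree $d$, and let $s$ be a local unit section of $L$. Let $b$ be the component of $\nabla's$ orthogonal to $L$. Then $As=0$ and
\begin{align}\label{degree}
2\pi d=\int_{S^2}|A^*s|^2-|b|^2 .
\end{align}
\end{lemma}

\begin{proof}
The summands of $\CV\otimes\CK$ have degree at most $d-2$, so the holomorphic map $\Phi:L\to\CV\otimes\CK$ vanishes. The Chern--Weil formula for a holomorphic subbundle reads $2\pi d=\int\ip{Fs}{s}-|b|^2$. Finally, $\ip{Fs}{s}=|A^*s|^2-|As|^2$.
\end{proof}

\section{Variations from Holomorphic Line Bundles}
We begin with Lie groups. The variation below, and the vanishing of one component of its derivative, are due to Krantz \cite{Kra26b}. We include a short proof because we need the resulting constant.

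\begin{proposition}\label{groupprop}
If $N$ is a compact simple Lie group and $\phi:S^2\to N$ is a nonconstant harmonic map, then $\lambda_1(\phi)\leq-1$.
\end{proposition}

\begin{proof}
Scale the metric so that long roots have squared length two. Grothendieck's theorem for principal bundles \cite{Gro57} reduces the holomorphic structure group of $S^2\times\fg^{\BC}$ to a maximal torus. The bundle therefore splits into a trivial bundle of Cartan subalgebras and root line bundles. We order the roots so that the positive ones have nonnegative degree. The line bundle $L$ of the highest root then has the largest degree $d$. Since $\Phi\neq0$, we have $d\geq2$.

Each fiber of $L$ is conjugate to the highest root space. The complex and the compact group have the same orbit through this line. So a local unit section $e$ of $L$ is, at each point, a highest root vector for some maximal torus of the compact group. The section $h=[e,e^*]$ is globally defined and satisfies $h^*=h$, $[h,e]=2e$ and $|h|^2=2$. The eigenspaces of $\ad h$ give an orthogonal decomposition
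\[
\fg^{\BC}=\BC e^*\oplus\fg_{-1}\oplus(\BC h\oplus\mathfrak c)\oplus\fg_1\oplus\BC e .
\]
Here $\mathfrak c$ commutes with $e$ and $e^*$, and $\ad e^*$ maps $\fg_1$ isometrically onto $\fg_{-1}$, with inverse $\ad e$. In particular,
\[
[\fg^{\BC},e]=\BC h\oplus\fg_1\oplus\BC e,\qquad [e,[e,\fg^{\BC}]]=\BC e .
\]
Since $L$ stays in one adjoint orbit, $\nabla'e\in[\fg^{\BC},e]$. Thus $b\in\BC h\oplus\fg_1$.

We claim that $b\in\fg_1$. For a local holomorphic section $\sigma$ of $L$, the rule $\sigma\otimes\sigma\mapsto[\sigma,\nabla_z\sigma]\,dz$ defines a bundle map $L^2\to L\otimes\CK$. By \eqref{curvature} and the identity $[A,\sigma]=0$ from Lemma \ref{toplemma}, the derivative $\nabla_{\bar z}[\sigma,\nabla_z\sigma]$ is a multiple of
\[
[\sigma,[[A,A^*],\sigma]]=[A,[\sigma,[A^*,\sigma]]]\in[A,L]=0 .
\]
So the bundle map is holomorphic. It vanishes because $2d>d-2$. Hence $[e,b]=0$, which proves the claim.

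Write $\nabla''e=ce$, so that $\nabla'e=-\bar ce+b$. Then $\nabla'h=[b,e^*]$, and therefore $|\nabla h|^2=2|b|^2$. Since $[A,e]=0$, we can write $A=A_{\mathfrak c}+Y+ye$ with $A_{\mathfrak c}\in\mathfrak c$, $Y\in\fg_1$ and $y\in\BC$. This gives
\[
|[A^*,h]|^2=|[A,h]|^2=|Y|^2+4|y|^2\geq|Y|^2+2|y|^2=|[A^*,e]|^2 .
\]
By \eqref{symindex} and \eqref{degree},
\[
I^\phi(ih)\leq2\int_{S^2}|b|^2-|[A^*,e]|^2=-4\pi d\leq-8\pi .
\]
Since $\int|h|^2=8\pi$, the proposition follows.
\end{proof}

For $\SU(2n)/\Sp(n)$ we apply Lemma \ref{toplemma} in the standard representation.

\begin{proposition}\label{aiiprop}
If $\phi:S^2\to\SU(2n)/\Sp(n)$ is a nonconstant harmonic map, then $\lambda_1(\phi)\leq-1$.
\end{proposition}

\begin{proof}
Let $V=\BC^{2n}$, and let $J$ be the antiunitary map with $J^2=-1$ that commutes with $\Sp(n)$. Then
\[
\fp=\{iH: H=H^*,\ HJ=JH,\ \operatorname{tr}H=0\},
\]
and we use the trace norm. The map $J$ and the associated complex symplectic form are parallel on $\CV$. Hence $\CV$ is holomorphically isomorphic to its dual, and the degrees of its summands lie in $[-d,d]$, where $d$ is the largest one. Since $\Phi:\CV\to\CV\otimes\CK$ is nonzero, $-d\leq d-2$. So $d\geq1$.

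Take $L$, $s$ and $b$ as in Lemma \ref{toplemma}. Let $P$ be the orthogonal projection onto $L\oplus JL$, which has the orthonormal frame $s,Js$, and put $P^\perp=1-P$. Then $X=i(P-\frac1n)$ is a section of $\phi^*TN$ with $|X|^2=2-\frac2n$. Since $\nabla''s\in L$,
\[
|\nabla X|^2=2|P^\perp\nabla s|^2+2|P^\perp\nabla Js|^2=4|P^\perp b|^2\leq4|b|^2 .
\]
Each $A_j$ is skew-Hermitian and anticommutes with $J$. Using $As=0$, we find in the same way that
\[
\sum_j|[A_j,X]|^2=4\sum_j|P^\perp A_js|^2=4|P^\perp A^*s|^2 .
\]
Now $\ip{A^*s}{s}=\ip{s}{As}=0$. Moreover, if $H$ is Hermitian and commutes with $J$, then
\[
\ip{Hs}{Js}=\ip{J^2s}{JHs}=-\ip{Hs}{Js},
\]
so $Hs\perp Js$. As $A^*$ is a complex combination of such operators, $A^*s\perp Js$. Therefore $P^\perp A^*s=A^*s$, and \eqref{degree} gives
\[
I^\phi(X)\leq4\int_{S^2}|b|^2-|A^*s|^2=-8\pi d\leq-8\pi .
\]
Since $\int|X|^2<8\pi$, we are done.
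\end{proof}

\section{Quaternionic Grassmannians}
In this section $N=\Sp(p+q)/(\Sp(p)\times\Sp(q))$, and $\phi:S^2\to N$ is a nonconstant harmonic map. Let $V=V_1\oplus V_2=\BC^{2p}\oplus\BC^{2q}$ be the standard representation. The splitting $\CV=\CV_1\oplus\CV_2$ is parallel, and $A$ interchanges the two summands. After scaling the metric, we may identify $\fg^{\BC}$ with $\Sym^2V\subseteq V\otimes V$ as a unitary representation. Then
\[
\fp^{\BC}=\operatorname{span}\{v\otimes w+w\otimes v: v\in V_1,\ w\in V_2\},
\]
and $\ad A$ becomes $A\otimes1+1\otimes A$. Define
\[
a=\max_{S^2}\|A\|^2>0,
\]
where $\|\cdot\|$ is the operator norm on $\CV$.

\begin{proposition}\label{grassprop}
We have $a\geq\frac12$ and
\[
\lambda_1(\phi)\leq-\frac{6a}{8a-1}<-\frac34 .
\]
\end{proposition}

We first construct the variation. Let $x_0$ be a point where the maximum is attained, and fix a unit $(1,0)$-vector $\varepsilon$ at $x_0$. The norm of $A=\Phi(\varepsilon)$ is attained on one of the two summands. Exchanging their names if necessary, we find unit vectors $v\in\CV_1$ and $w\in\CV_2$ at $x_0$ with $Av=\sqrt a\,w$.

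Extend $\varepsilon$, $v$ and $w$ to $S^2\setminus\{-x_0\}$ by parallel transport along the geodesics from $x_0$. This is the exponential gauge familiar from \cite{Uhl82}. From now on, $A=\Phi(\varepsilon)$ refers to this choice of $\varepsilon$. Let $(r,\vartheta)$ be oriented polar coordinates centered at $x_0$, and put
\[
\tau=\tan\frac r2=\frac{1-\cos r}{\sin r},\qquad X=\frac{v\otimes w+w\otimes v}{\sqrt2},\qquad\alpha=\ip{Av}{w}.
\]
Thus $X$ is a unit section of $\phi^*TN^{\BC}$ away from $-x_0$, and $\nabla_rX=0$.

\begin{lemma}\label{pointlemma}
On $S^2\setminus\{x_0,-x_0\}$ we have
\begin{gather}
|\nabla X|\leq2a\tau,\label{cost}\\
|[A,X]|^2+|[A^*,X]|^2\geq|Av|^2+|A^*w|^2+2|\alpha|^2,\label{gain}\\
\Big|\p_r\alpha+\frac{i}{\sin r}\p_\vartheta\alpha-\tau\alpha\Big|\leq a\tau\,(|Av|+|A^*w|).\label{dbar}
\end{gather}
\end{lemma}

\begin{proof}
Both $AA^*$ and $A^*A$ are nonnegative and have norm at most $a$. So their difference $F$ is Hermitian with $\|F\|\leq a$. Since $\nabla_rv=0$, equation \eqref{curvature} gives $\nabla_r\nabla_\vartheta v=-i\sin r\,Fv$. Also $\nabla_\vartheta v\to0$ as $r\to0$. The same reasoning applies to $w$ and to $\varepsilon$. Integrating in $r$, we get
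\begin{equation}\label{angular}
\begin{gathered}
\nabla_\vartheta v=-i(1-\cos r)\Theta v,\qquad\nabla_\vartheta w=-i(1-\cos r)\Theta w,\\
\nabla_\vartheta\varepsilon=-i(1-\cos r)\varepsilon .
\end{gathered}
\end{equation}
Here
\[
\Theta(r,\vartheta)=\frac1{1-\cos r}\int_0^rF(r',\vartheta)\sin r'\,dr',
\]
where the fibers along the ray are identified by parallel transport. As an average of the operators $F$, the operator $\Theta$ is Hermitian with $\|\Theta\|\leq a$. Hence $|\nabla v|\leq a\tau$ and $|\nabla w|\leq a\tau$, and \eqref{cost} follows.

The component of $[A,X]$ in $\CV_2\otimes\CV_2$ is $(Av\otimes w+w\otimes Av)/\sqrt2$. Its squared norm is $|Av|^2+|\alpha|^2$. The component of $[A^*,X]$ in $\CV_1\otimes\CV_1$ is $(v\otimes A^*w+A^*w\otimes v)/\sqrt2$. Its squared norm is $|A^*w|^2+|\alpha|^2$. This proves \eqref{gain}.

Finally, holomorphicity of $\Phi$ means that $\nabla_r\Phi+\frac i{\sin r}\nabla_\vartheta\Phi=0$. When we apply $\p_r+\frac i{\sin r}\p_\vartheta$ to $\alpha=\ip{\Phi(\varepsilon)v}{w}$, only the derivatives of $\varepsilon$, $v$ and $w$ remain. By \eqref{angular},
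\[
\p_r\alpha+\frac i{\sin r}\p_\vartheta\alpha=\tau\big(\alpha+\ip{\Theta v}{A^*w}-\ip{Av}{\Theta w}\big).
\]
This implies \eqref{dbar}.
\end{proof}

We now average over the circles centered at $x_0$. Define
\[
\beta(r)=\frac1{2\pi}\int_0^{2\pi}\alpha\,d\vartheta,\qquad\gamma(r)=\frac1{2\pi}\int_0^{2\pi}\frac{|Av|+|A^*w|}2\,d\vartheta,
\]
and put $f=|\beta|^2$ and $g=|\beta|\gamma$. Since $|\beta|\leq\gamma\leq\sqrt a$ and $\beta(0)=\sqrt a$,
\begin{align}\label{fg}
0\leq f\leq g\leq a,\qquad f|_{r=0}=a .
\end{align}
By \eqref{gain} and Jensen's inequality,
\begin{align}\label{meangain}
\frac1{2\pi}\int_0^{2\pi}|[A,X]|^2+|[A^*,X]|^2\,d\vartheta\geq2\gamma^2+2|\beta|^2\geq4g .
\end{align}
It is convenient to use the variable $t=\cos^2(r/2)\in(0,1]$. It satisfies
\[
\frac{dt}{dr}=-\tau t,\qquad\tau^2=\frac{1-t}t,
\]
and the area element of $S^2$ is $2\,dt\,d\vartheta$. The next lemma says that $g$ cannot be small on average near $x_0$.

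\begin{lemma}\label{momentlemma}
For every real $k\geq1$,
\begin{align}\label{moment}
\int_0^1t^kg\,dt\geq\frac a{4a+k-1}.
\end{align}
\end{lemma}

\begin{proof}
The term $\p_\vartheta\alpha$ in \eqref{dbar} has mean zero on each circle. So $|\beta'-\tau\beta|\leq2a\tau\gamma$, and hence
\[
\frac{df}{dr}=2\operatorname{Re}(\bar\beta\beta')\geq2\tau(f-2ag).
\]
In terms of $t$, this says that $t\,\frac{df}{dt}\leq4ag-2f$. Multiply by $t^k$ and integrate by parts. The function $f$ is bounded and equals $a$ at $t=1$, so
\[
a-(k+1)\int_0^1t^kf\,dt\leq4a\int_0^1t^kg\,dt-2\int_0^1t^kf\,dt .
\]
Since $k\geq1$ and $f\leq g$, we conclude that $a\leq(4a+k-1)\int_0^1t^kg\,dt$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{grassprop}]
Taking $k=1$ in \eqref{moment} and using $g\leq a$ gives $a/2\geq1/4$. So $a\geq\frac12$.

Let $k\geq2$ and $\xi=\cos^k(r/2)$, so that $\xi^2=t^k$ and $\xi'=-\frac k2\tau\xi$. By \eqref{cost} and $\nabla_rX=0$,
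\[
|\nabla(\xi X)|^2=(\xi')^2+\xi^2|\nabla X|^2\leq\Big(\frac{k^2}4+4a^2\Big)\tau^2t^k .
\]
The right side is bounded. Thus $\xi X$, extended by zero at $-x_0$, is a Lipschitz section on all of $S^2$. We have
\[
\int_0^1\tau^2t^k\,dt=\frac1{k(k+1)},\qquad\frac1{4\pi}\int_{S^2}|\xi X|^2=\frac1{k+1}.
\]
Combining \eqref{symindex}, \eqref{meangain} and \eqref{moment} gives
\[
\frac1{4\pi}I^\phi(\xi X)\leq\frac{k^2/4+4a^2}{k(k+1)}-\frac{4a}{4a+k-1}.
\]
Therefore
\[
\lambda_1(\phi)\leq\frac k4+\frac{4a^2}k-\frac{4a(k+1)}{4a+k-1}.
\]
We choose $k=4a$, which is at least two. The right side becomes
\[
2a-\frac{4a(4a+1)}{8a-1}=-\frac{6a}{8a-1}. \qedhere
\]
\end{proof}

\begin{remark}
The quaternionic structure enters only through the identification $\fg^{\BC}=\Sym^2V$, which produces the term $2|\alpha|^2$ in \eqref{gain}. For a real Grassmannian one has $\fg^{\BC}=\Lambda^2V$, and this term has the opposite sign. This is consistent with the existence of stable two-spheres in real Grassmannians of higher rank.
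\end{remark}

\section{Averaging over Eigenfunctions}
Let $N=G/K$ be a compact simply connected irreducible symmetric space, with $G$ simple and $\Ric=\rho\ip{\cdot}{\cdot}$. Let $\mu>0$ be an eigenvalue of $-\Delta$ on $N$. By Takahashi \cite{Tak66}, a suitably scaled orthonormal basis of the eigenspace gives an isometric immersion $\Psi:N\to W$ with $\Delta\Psi=-\mu\Psi$. It is equivariant for an orthogonal representation of $G$ on $W$, and its image spans $W$.

The identity \eqref{traceidentity} below is due to Howard and Wei \cite{HoW86} and Ohnita \cite{Ohn86}. The idea of subtracting Killing fields built from the mean of the map, and then applying the Poincar\'e inequality, is taken from Li's argument for spheres \cite{Li26}.

\begin{proposition}\label{averageprop}
Suppose that $\mu<2\rho$. Let $\phi:S^n\to N$ be a nonconstant harmonic map. Then
\begin{align}\label{averagebound}
\lambda_1(\phi)\leq-n\Big(\frac{2\rho}\mu-1\Big).
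\end{align}
Put $U=\Psi\circ\phi$, and let $\bar U\in W$ be its mean. If equality holds in \eqref{averagebound}, then $U-\bar U$ is the restriction of a linear map on $\BR^{n+1}$, and $\bar U$ is annihilated by the isotropy algebra of $\phi(x)$ for every $x\in S^n$.
\end{proposition}

\begin{proof}
Let $B$ run over an orthonormal basis of $W$. Put $\psi_B=\ip{\Psi}{B}$ and $X_B=(\nabla\psi_B)\circ\phi$. Since $\Psi$ is isometric, $\sum_Bd\psi_B\otimes d\psi_B$ is the metric of $N$. The quadratic form $Y\mapsto\sum_B|\nabla_Y\nabla\psi_B|^2$ is $G$-invariant, so it is a constant multiple of the metric. The function $\sum_B|\nabla\psi_B|^2=\dim N$ is constant, so the Bochner formula shows that the multiple is $\mu-\rho$. The curvature terms in \eqref{indexform} sum to the Ricci curvature. Hence
\begin{align}\label{traceidentity}
\sum_BI^\phi(X_B)=-(2\rho-\mu)\int_{S^n}|dU|^2 .
\end{align}

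We identify tangent vectors of $N$ with their images under $d\Psi$. Then $X_B$ is the tangential part of $B$. For $T\in\fg$, the section $TU$ is the restriction of a Killing field, so it lies in the kernel of the Jacobi operator of $\phi$. Let $\{T_j\}$ be an orthonormal basis of $\fg$, and define
\[
Z_B=X_B-\sum_j\ip{T_j\bar U}{B}\,T_jU .
\]
Then $I^\phi(Z_B)=I^\phi(X_B)$.

The section $Z_B$ does not depend on the choice of the basis $\{T_j\}$. At a given $x\in S^n$, we may therefore adapt the basis to the Cartan decomposition $\fg=\fk_x\oplus\fp_x$ at $\phi(x)$. Then $T_jU(x)=0$ for $T_j\in\fk_x$, while the vectors $T_jU(x)$ with $T_j\in\fp_x$ form an orthonormal basis of the tangent space. The elements of $\fp_x$ generate geodesics, and the same holds at every point of $N$. So $\sum_jT_j^2\Psi=\Delta\Psi$, and hence $\sum_jT_j^2=-\mu$ on $W$. In particular,
\[
\sum_B|X_B|^2=\dim N=\sum_j|T_jU|^2=\mu|U|^2 .
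\]
Expanding the square at $x$, we obtain
\begin{align*}
\sum_B|Z_B|^2&=\mu|U|^2-2\sum_j\ip{T_j\bar U}{T_jU}+\sum_{T_j\in\fp_x}|T_j\bar U|^2\\
&=\mu|U-\bar U|^2-\sum_{T_j\in\fk_x}|T_j\bar U|^2 .
\end{align*}
The Poincar\'e inequality on $S^n$ now gives
\begin{align}\label{normbound}
\sum_B\int_{S^n}|Z_B|^2\leq\mu\int_{S^n}|U-\bar U|^2\leq\frac\mu n\int_{S^n}|dU|^2 .
\end{align}
By \eqref{traceidentity}, we also have $\lambda_1(\phi)\sum_B\int|Z_B|^2\leq-(2\rho-\mu)\int|dU|^2<0$. Together with \eqref{normbound}, this proves \eqref{averagebound}. Equality forces equality in both steps of \eqref{normbound}, and these are the two stated conditions.
\end{proof}

We compute the constants from the positive restricted roots $\eta$ and their multiplicities $m_\eta$. We scale the metric so that the longest restricted root has length one. For a unit vector $H$ in a maximal flat, $\rho=\sum_\eta m_\eta\eta(H)^2$. By the Cartan--Helgason theorem \cite[Chapter V]{Hel84}, if $\ip\Lambda\eta/|\eta|^2$ is a nonnegative integer for every positive restricted root $\eta$, then
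\[
\mu=|\Lambda|^2+\sum_\eta m_\eta\ip\Lambda\eta
\]
is an eigenvalue. For the spaces of rank one we take $\Lambda$ to be the longest root. For $E_6/F_4$ we take $\Lambda=\frac13(4\eta_1+2\eta_2)$, where $\eta_1,\eta_2$ are the simple roots. The results are shown in Table \ref{table:1}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$N$ & positive roots and multiplicities & $\rho$ & $\mu$ & $2\rho/\mu-1$\\
\hline
$S^k$ & $m_\eta=k-1$ & $k-1$ & $k$ & $(k-2)/k$\\
$\BH P^2$ & $m_\eta=4$, $m_{2\eta}=3$ & $4$ & $6$ & $1/3$\\
$\BO P^2$ & $m_\eta=8$, $m_{2\eta}=7$ & $9$ & $12$ & $1/2$\\
$E_6/F_4$ & type $A_2$, all $m_\eta=8$ & $12$ & $52/3$ & $5/13$\\
\hline
\end{tabular}
\medskip
\caption{The constants in Proposition \ref{averageprop}}
\label{table:1}
\end{table}

For $\BH P^2$ and $n=3$, the bound \eqref{averagebound} lands exactly on the threshold of Proposition \ref{coneprop}. We therefore need the case of equality.

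\begin{lemma}\label{hplemma}
Every nonconstant harmonic map $\phi:S^3\to\BH P^2$ satisfies $\lambda_1(\phi)<-1$.
\end{lemma}

\begin{proof}
Here $W$ is the space of traceless Hermitian $3\times3$ quaternionic matrices. The map $\Psi$ sends a line to a fixed positive multiple of $P-\frac13$, where $P$ is the projection onto that line. The only elements of $W$ annihilated by the isotropy algebra $\mathfrak{sp}(1)\oplus\mathfrak{sp}(2)$ of the line are the multiples of $P-\frac13$. Comparing eigenvalues shows that the images under $\Psi$ of two different lines are never proportional.

Suppose that equality holds in \eqref{averagebound}. Then $\bar U$ is a multiple of $U(x)$ for every $x$. As $\phi$ is nonconstant, $\bar U=0$. So $U$ is linear, and $U(-x)=-U(x)$. This is impossible, because every matrix in the image of $\Psi$ has exactly one positive eigenvalue and two negative ones.
\end{proof}

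\section{Proof of the Main Theorems}
\begin{proof}[Proof of Theorem \ref{gapthm}]
By Lemma \ref{factorlemma}, we may assume that $N$ is one of the spaces in Theorem \ref{classification}. Propositions \ref{groupprop} and \ref{aiiprop} give $\lambda_1(\phi)\leq-1$ for Lie groups and for $\SU(2n)/\Sp(n)$. Proposition \ref{grassprop} gives $\lambda_1(\phi)<-3/4$ for the quaternionic Grassmannians. Finally, we apply Proposition \ref{averageprop} with $n=2$ and use Table \ref{table:1}. This gives $\lambda_1(\phi)\leq-1$ for $S^k$ with $k\geq4$ and for $\BO P^2$, and $\lambda_1(\phi)\leq-10/13<-3/4$ for $E_6/F_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Assume (i). By Theorem \ref{gapthm}, no nonconstant harmonic map $S^2\to N$ is stable. By Proposition \ref{coneprop}, none is cone stable either. Theorem \ref{reduction} with $\ell=2$ gives (ii).

Minimizing maps are stable and stationary, so (ii) implies (iii).

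It remains to show that (iii) fails when $\pi_2(N)\neq0$. This is the standard topological argument. Choose a smooth map $\phi:S^2\to N$ that is not null-homotopic. Its cone map has finite energy on the unit ball $B^3$, so there is an energy minimizer $u_0:B^3\to N$ with boundary values $\phi$. By \cite{SU82} and \cite{SU83}, $u_0$ is smooth up to the boundary except at finitely many interior points. It has at least one singular point, since otherwise $\phi$ would be null-homotopic. For any $m\geq3$, the map $u(x,y)=u_0(x)$ on the product of $B^3$ with a flat torus $T^{m-3}$ is minimizing, by Fubini's theorem. Its singular set has codimension exactly three.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fivethm}]
The hypothesis implies that $\pi_2(N)=0$. As above, there are no nonconstant stable or cone stable harmonic maps $S^2\to N$.

Let $\phi:S^3\to N$ be a nonconstant harmonic map. We claim that $\lambda_1(\phi)<-1$. By Lemma \ref{factorlemma}, it suffices to check this for each of the allowed factors. For $\BH P^2$ it is Lemma \ref{hplemma}. For the other factors, the last column of Table \ref{table:1} is greater than $1/3$, so the claim follows from Proposition \ref{averageprop}.

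By Proposition \ref{coneprop}, $\phi$ is not cone stable. Theorem \ref{reduction} with $\ell=3$ gives codimension five. Optimality is shown in the next section.
\end{proof}

\section{Examples of Singular Stable Stationary Harmonic Maps}\label{examplesection}
Each space in Theorem \ref{classification} contains a totally geodesic round sphere of maximal curvature, called its Helgason sphere \cite{Hel66}. Its dimension $k$ is one more than the multiplicity of the longest restricted root. Thus $k=3$ for Lie groups, $k=4$ for quaternionic Grassmannians, $k=5$ for $\SU(2n)/\Sp(n)$, $k=8$ for $\BO P^2$, and $k=9$ for $E_6/F_4$.

Ohnita \cite{Ohn87} proved that Helgason spheres are stable minimal submanifolds. It is shown in the last section of \cite{Kra26a} that the cone map of such a sphere is a stable stationary harmonic map on $B^{k+1}$. It has an isolated singularity, so the codimension is $k+1$. Stability and stationarity persist if we add constant components in other factors and then project by a Riemannian covering.

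It follows that Theorem \ref{mainthm} is optimal whenever the universal cover of $N$ has a compact simple Lie group as a factor. Likewise, Theorem \ref{fivethm} is optimal whenever $\BH P^2$ is a factor.

Let $c(N)$ be the infimum of the codimensions of the singular sets of stable stationary harmonic maps into $N$. Table \ref{table:2} summarizes what is now known for the spaces in Theorem \ref{classification}. Recall that $\BH P^1=S^4$ and $\SU(4)/\Sp(2)=S^5$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
$N$ & $c(N)$ & lower bound from\\
\hline
compact simple Lie groups & $4$ & \cite{Kra26a}, \cite{Kra26b}\\
$S^k$, $k\geq4$ & $\min\{k+1,7\}$ & \cite{LW06}, \cite{Li26}\\
$\BH P^2$ & $5$ & Theorem \ref{fivethm}\\
$\Sp(p+q)/(\Sp(p)\times\Sp(q))$, $p+q\geq4$ & $4\leq c\leq5$ & Theorem \ref{mainthm}\\
$\SU(2n)/\Sp(n)$, $n\geq3$ & $4\leq c\leq6$ & Theorem \ref{mainthm}\\
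$\BO P^2$, $E_6/F_4$ & $c\geq5$ & Theorem \ref{fivethm}\\
\hline
\end{tabular}
\medskip
\caption{The optimal codimension for irreducible targets with $\pi_2=0$}
\label{table:2}
\end{table}

In the first three rows, $c(N)=\min\{k+1,7\}$, where $k$ is the dimension of the Helgason sphere. It is natural to ask whether this formula also holds in the last three rows. We have not been able to prove or disprove this. The first open question is whether a quaternionic Grassmannian with $p+q\geq4$ admits a nonconstant cone stable map from $S^3$.

\end{document}
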